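# Approximate Hamilton decompositions and cycle decompositions of regular oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2010, Kühn, Osthus and Treglown asked whether regular oriented graphs of degree below $3n/8$ can be approximately decomposed into Hamilton cycles. We show that this can be done for every large $d$-regular oriented graph on $n\le 4d+1$ vertices, which is best possible. We also show that every regular oriented graph of linear degree can be decomposed into at most $n/2+o(n)$ cycles.

## 1. Introduction

The search for many edge-disjoint long cycles is one of the oldest themes in graph theory. For digraphs, much of the work has been driven by Kelly's conjecture that every regular tournament can be decomposed into Hamilton cycles, which Kühn and Osthus [15] proved for large tournaments. A second source of problems is the conjecture of Hajós that an Eulerian graph on $n$ vertices can be decomposed into at most $n/2$ cycles. We consider questions of both kinds for regular digraphs which need not have any expansion properties.

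### 1.1. Background

Kühn, Osthus and Treglown [16] proved that if $d\ge(3/8+\varepsilon)n$, then almost all edges of a large $d$-regular oriented graph on $n$ vertices can be covered by edge-disjoint Hamilton cycles. Such a set of cycles is called an *approximate Hamilton decomposition*. Osthus and Staden [20] extended this to dense regular robust outexpanders, and these were shown in [15] to have a full Hamilton decomposition. The constant $3/8$ is also the minimum semidegree threshold for a single Hamilton cycle in an oriented graph. For regular oriented graphs one can hope to do better.

**Question 1.1** (Kühn, Osthus and Treglown [16, Question 29]). *Is there a constant $c<3/8$ such that every sufficiently large $cn$-regular oriented graph on $n$ vertices has a Hamilton decomposition, or at least an approximate one?*

They observed that one cannot take $c<1/4$. Below $3/8$, positive results have been obtained for special classes. Granet [10] showed that large regular bipartite tournaments have Hamilton decompositions (see also Liebenau and Pehova [18]). Di Braccio, Lada, Patel, Pehova and Skokan [6] showed that large regular tripartite tournaments have approximate ones. They also pointed out that the usual method of building Hamilton cycles in random vertex subsets breaks down when $c<3/8$.

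The problem of finding one Hamilton cycle in this range was solved only recently. Jackson [12] conjectured in 1981 that, for $d>2$, every $d$-regular oriented graph on $n\le4d+1$ vertices is Hamiltonian. Lo, Patel and Yıldız proved this for large $n$, in a more general form. Given a $d$-regular digraph $D$, we write
$$s=s(D):=\begin{cases}2d+1&\text{if $D$ is an oriented graph,}\\ d+1&\text{otherwise.}\end{cases}$$

**Theorem 1.2** ([19]). *For all $\alpha>0$ there exists $n_0$ such that every $d$-regular digraph on $n\ge n_0$ vertices with $d\ge\alpha n$ has a $1$-factor with at most $n/s$ cycles.*

We now turn to decompositions into cycles of arbitrary lengths. For an Eulerian digraph $D$, let $\operatorname{cn}(D)$ be the least number of cycles into which $D$ can be decomposed. Jackson [11] conjectured that the bound of Hajós extends to Eulerian oriented graphs. Dean [5] disproved this. He conjectured instead that $\operatorname{cn}(D)\le 2n/3$ for oriented graphs, and that $\operatorname{cn}(D)\le 8n/3-3$ for digraphs with $n>1$. Knierim, Larcher, Martinsson and Noever [13] proved that $\operatorname{cn}(D)=O(n\log\Delta)$, and Bai and Wu [2] obtained a linear bound for the fractional relaxation. For undirected graphs of linear minimum degree, Girão, Granet, Kühn and Osthus [9] proved the asymptotically sharp bound $n/2+o(n)$.

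### 1.2. New results

We answer Question 1.1 by determining the exact degree threshold for approximate Hamilton decompositions.

**Theorem 1.3.** *For all $\eta>0$ there exists $n_0$ such that the following holds. Let $D$ be a $d$-regular digraph on $n\ge n_0$ vertices. Suppose that $D$ is an oriented graph and $n\le 4d+1$, or that $n\le 2d+1$. Then $D$ contains at least $(1-\eta)d$ edge-disjoint Hamilton cycles.*

Two disjoint regular tournaments, or two disjoint complete digraphs, show that neither bound on $n$ can be increased. Moreover, we cannot take $\eta=0$, since Granet [10] found regular tripartite tournaments with no Hamilton decomposition.

Theorem 1.3 is a special case of the next result, which shows that the $1$-factors of Theorem 1.2 can be packed almost perfectly. Its proof does not use Theorem 1.2.

**Theorem 1.4.** *For all $\alpha,\eta>0$ there exists $n_0$ such that every $d$-regular digraph on $n\ge n_0$ vertices with $d\ge\alpha n$ contains at least $(1-\eta)d$ edge-disjoint $1$-factors, each with at most $n/s$ cycles.*

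We can also cover the remaining edges at a small cost.

**Theorem 1.5.** *For all $\alpha,\eta>0$ there exists $n_0$ such that every $d$-regular digraph $D$ on $n\ge n_0$ vertices with $d\ge\alpha n$ satisfies*
$$\operatorname{cn}(D)\le d\lfloor n/s\rfloor+\eta n.$$
*In particular, $\operatorname{cn}(D)\le(1+\eta)n$, and $\operatorname{cn}(D)\le(1/2+\eta)n$ if $D$ is an oriented graph.*

Thus, for large regular digraphs of linear degree, the bound proposed in [11] holds asymptotically and both conjectures of Dean are true. Theorem 1.5 is tight up to the error term, since $D$ may have $\lfloor n/s\rfloor$ components and each of them requires at least $d$ cycles.

Finally, if $D$ has no sparse cut, then we can determine $\operatorname{cn}(D)$ asymptotically without assuming regularity. The undirected version of the following result was proved in [9]. Note that $\operatorname{cn}(D)$ is always at least the maximum semidegree $\Delta^0(D)$.

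**Theorem 1.6.** *For all $\alpha,p,\eta>0$ there exists $n_0$ such that the following holds. Let $D$ be an Eulerian digraph on $n\ge n_0$ vertices with $\delta^0(D)\ge\alpha n$. Suppose that whenever $V(D)$ is partitioned into two sets of size at least $\alpha n/4$, at least $pn^2$ edges join them. Then $\operatorname{cn}(D)\le\Delta^0(D)+\eta n$.*

### 1.3. Organisation of the paper

Section 2 outlines the argument, and Sections 3 and 4 contain notation and tools. In Section 5 we state our two main lemmas and deduce the theorems from them. The first lemma is proved in Sections 6–8 and the second in Section 9. Section 10 discusses the error terms and some open problems.

## 2. Proof overview

### 2.1. Blocks

Let $D$ be a dense regular digraph. We view $D$ as a bipartite graph, with one copy of each vertex for its outedges and one for its inedges, and we split this graph along sparse cuts. After removing a small exceptional set $W$, we obtain a bounded number of *blocks* $(X_b,Y_b)$ such that almost every edge goes from some $X_b$ to the corresponding $Y_b$. Partitions of this kind were introduced by Kühn, Lo, Osthus and Staden [14] and were applied to regular digraphs in [19].

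Suppose that a spanning linear forest has as many ending points in $X_b$ as starting points in $Y_b$, for every $b$. If these points are well distributed, then all those in one block can be joined up onto a single cycle. As in [19], this follows from the Hamiltonicity of robust outexpanders. Blocks which share vertices can be made to lie on the same cycle. This yields a $1$-factor with at most $n/s$ cycles, except when $D$ is close to a disjoint union of tournaments or complete digraphs. In this *extremal case* there is one cycle too many.

### 2.2. Skeletons

The main difficulty is that each $1$-factor must cover $W$ and must correct the differences $|X_b|-|Y_b|$ exactly, while almost all of the edges which can do this may be needed. We therefore fix these edges for all the $1$-factors in advance, in small linear forests called *skeletons*. Skeletons play the role of the layouts of Girão, Granet, Kühn, Lo and Osthus [8], and each of them is a balanced path system as in [19]. As in [7, 8], the $1$-factors are then formed from almost spanning linear forests, which are closed up using a sparse random subgraph.

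To construct the skeletons, we split the relevant edges at random into groups within which no cycle can be formed. We reweight each group to obtain an exactly balanced flow, and round this flow into many integral ones. In the extremal case almost every skeleton must also join two different blocks. If $W$ is large, we arrange this by perturbing the flows. If $W$ is small, we show that it holds automatically.

### 2.3. The remaining edges

For Theorem 1.5, the bound of [13] is too large by a logarithmic factor. We therefore choose a random set $U$ of $o(n/\log n)$ vertices, cover all edges which do not lie inside $U$ by few cycles, and apply [13] only within $U$. This is one round of the cover-down procedure from iterative absorption (see e.g. [3]).

## 3. Notation

We write $0<a\ll b$ to mean that $a$ is sufficiently small as a function of $b$. Longer hierarchies are read from right to left. We write $a=b\pm c$ for $|a-b|\le c$. Logarithms are natural.

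Digraphs have no loops and at most one edge in each direction between two vertices. An *oriented graph* has at most one edge between two vertices. A digraph is *$d$-regular* if all in- and outdegrees equal $d$. It is *Eulerian* if $d^+(v)=d^-(v)$ for all $v$; we do not require it to be connected. The smallest and largest of all in- and outdegrees are denoted by $\delta^0(D)$ and $\Delta^0(D)$. We write $e(S,T)$ for the number of edges from $S$ to $T$.

Paths and cycles in digraphs are directed. A path is *trivial* if it consists of one vertex, which is then both its starting point and its ending point. A *linear forest* is a union of vertex-disjoint paths, and a *$1$-factor* is a spanning union of vertex-disjoint cycles.

## 4. Preliminaries

### 4.1. Hamilton cycles and cycle decompositions

A digraph on $m$ vertices is a *robust $(\nu,\tau)$-outexpander* if, for every vertex set $S$ with $\tau m\le|S|\le(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ inneighbours in $S$.

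**Theorem 4.1** ([17]). *Let $0<1/m\ll\nu\le\tau\ll\beta<1$. Every robust $(\nu,\tau)$-outexpander $G$ on $m$ vertices with $\delta^0(G)\ge\beta m$ has a Hamilton cycle.*

**Theorem 4.2** ([13]). *Every Eulerian digraph on $m$ vertices can be decomposed into $O(m\log m)$ cycles.*

### 4.2. Probabilistic estimates

We use the following standard forms of the inequalities of Chernoff and Azuma.

**Lemma 4.3.** *Let $a>0$.*

(a) *If $Z$ is a sum of independent indicator variables and has mean $\mu$, then $\mathbb P[|Z-\mu|\ge a]\le2\exp(-a^2/(2\mu+a))$.*

(b) *If $Z$ is a function of a uniformly random permutation of $[\ell]$, and any transposition changes $Z$ by at most $c$, then $\mathbb P[|Z-\mathbb EZ|\ge a]\le2\exp(-a^2/(2c^2\ell))$.*

### 4.3. Rounding flows

A *flow* is a non-negative function on the edges of a directed multigraph whose net outflow at every vertex is an integer. The next lemma is a well-known consequence of total unimodularity (see e.g. [4]).

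**Lemma 4.4.** *Let $f$ be a flow and let $q$ be a positive integer. There are flows $f_1,\dots,f_q$ with the same net outflows as $f$ such that, for every edge $e$, we have $f_i(e)\in\{\lfloor f(e)\rfloor,\lceil f(e)\rceil\}$ for all $i$, and $|\sum_i f_i(e)-qf(e)|<1$.*

*Proof.* By the integrality theorem for flows, the values of any flow can be rounded up or down to integers without changing the net outflows. Round $qf$ in this way to obtain $g$. Then $q\lfloor f\rfloor\le g\le q\lceil f\rceil$. Round $g/q$ to obtain $f_q$. Then $\lfloor f\rfloor\le f_q\le\lceil f\rceil$ and $(q-1)\lfloor f\rfloor\le g-f_q\le(q-1)\lceil f\rceil$. Continuing with $g-f_q$ and $q-1$ in place of $g$ and $q$, we obtain $g=f_1+\dots+f_q$, as required. $\square$

### 4.4. Cuts

**Lemma 4.5.** *Let $\sigma>0$ and $\kappa:=\lceil2/\sigma\rceil$, and let $\phi_0,\dots,\phi_\kappa>0$ satisfy $2\phi_{j-1}\le\phi_j$ for all $j\in[\kappa]$. Let $G$ be a graph or digraph with between $\sigma n$ and $2n$ vertices. Then, for some $k\in[\kappa]$, there is a partition of $V(G)$ into sets $U_1,\dots,U_k$ of size at least $\sigma n$ such that*

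(i) *at most $2\phi_{k-1}n^2$ edges join different sets $U_b$;*

(ii) *whenever some $U_b$ is split into two sets of size at least $\sigma n$, more than $\phi_kn^2$ edges join them.*

*Proof.* Start with the trivial partition. If the current partition has $j$ sets and violates (ii) with $k=j$, then split a set accordingly. This stops at some $k\le\kappa$, and at most $\sum_{1\le j<k}\phi_jn^2\le2\phi_{k-1}n^2$ edges have then been cut. $\square$

A graph or digraph $G$ is *$\phi$-connected* if $e(S,T)\ge\phi|S||T|$ for every partition of $V(G)$ into two sets $S$ and $T$. The next lemma gives a consequence of this property which is easily passed on to random vertex subsets. It applies to graphs by viewing each edge as a pair of opposite edges.

**Lemma 4.6.** *Let $n$ be large and $0<\phi\le1$. Let $G$ be a $\phi$-connected digraph on at most $2n$ vertices with $\delta^0(G)\ge\phi n$. For each $y\in V(G)$ we can assign to every vertex a positive integer, called its $y$-level, such that*

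(i) *all $y$-levels are at most $5\phi^{-2}\log n$;*

(ii) *every $v\notin N^-(y)$ has at least $\phi^2n/2$ outneighbours whose $y$-level is smaller than that of $v$.*

*Proof.* Give level $1$ to the vertices of $N^-(y)$. Suppose that $S$ is the set of vertices which already have a level, and let $T:=V(G)\setminus S$. Then $e(T,S)\ge\phi^2n|T|$. So at least $\phi^2|T|/4$ vertices of $T$ have at least $\phi^2n/2$ outneighbours in $S$, and we give these vertices the next level. Each step multiplies $|T|$ by at most $1-\phi^2/4$, which implies (i). $\square$

### 4.5. Linear forests

The proof of the following lemma uses the modular colouring argument from Alon's work on linear arboricity (see [1]).

**Lemma 4.7.** *Let $n$ be large and let $\Delta\le n$ be an integer. Let $G$ be a digraph on at most $n$ vertices with $\Delta^0(G)\le\Delta$ and $|d^+(v)-d^-(v)|\le z$ for all $v$. Then $G$ contains $\Delta$ edge-disjoint (possibly empty) linear forests such that every vertex*

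(i) *is incident with at most $n^{9/10}$ edges which lie in none of the forests;*

(ii) *is an endpoint of a non-trivial path in at most $z+n^{9/10}$ of the forests.*

*Proof.* Let $p$ be a prime with $n^{1/5}\le p\le2n^{1/5}$. Colour the vertices at random with the elements of $\mathbb Z_p$. By Lemma 4.3(a), we may assume that every $v$ has $d^+(v)/p\pm\sqrt n$ outneighbours and $d^-(v)/p\pm\sqrt n$ inneighbours of each colour. For $a\in\mathbb Z_p\setminus\{0\}$, let $G_a$ consist of the edges along which the colour increases by $a$.

Let $q:=\lfloor\Delta/p+\sqrt n\rfloor$. Add loops at each vertex of $G_a$ until the larger of its in- and outdegree equals $q$. By König's edge-colouring theorem, the result splits into $q$ digraphs with all in- and outdegrees at most $1$. Each vertex has different in- and outdegree in at most $z/p+2\sqrt n$ of them. Keep $\lfloor\Delta/p\rfloor$ of these digraphs, and delete from them all loops and all edges starting at a vertex of colour $a$. Every cycle of $G_a$ meets all colours, so we obtain linear forests. There are at most $\Delta$ of them in total.

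A given vertex is incident with at most $2(n/p+\sqrt n)$ monochromatic edges, at most $2p(\sqrt n+1)$ edges of discarded digraphs, and at most $2(n/p+\sqrt n)$ deleted edges of $G$. Both assertions follow. $\square$

## 5. Deriving Theorems 1.3–1.6

A digraph on $n$ vertices is *$(r,\sigma,p)$-inseparable* if, for every partition of its vertex set into $r+1$ sets of size at least $\sigma n$, at least $pn^2$ edges join different sets. Our two main lemmas are the following.

**Lemma 5.1.** *Let $0<1/n\ll p\ll\eta\ll\alpha\le1$ and $\kappa:=\lceil8/\alpha\rceil$. Let $D$ be a $d$-regular digraph on $n$ vertices with $d\ge\alpha n$. Then $D$ contains $\lceil(1-\eta)d\rceil$ edge-disjoint $1$-factors, each with at most $n/s$ cycles, whose removal leaves a $(\kappa,\eta\alpha/8,p)$-inseparable digraph.*

**Lemma 5.2.** *Let $0<1/n\ll\alpha,p,\eta,1/r\le1$. Let $D$ be an $(r,\alpha/4,p)$-inseparable Eulerian digraph on $n$ vertices with $\delta^0(D)\ge\alpha n$. Then $\operatorname{cn}(D)\le100r^4\Delta^0(D)+\eta n$. If $r=1$, then $\operatorname{cn}(D)\le\Delta^0(D)+\eta n$.*

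*Proof of Theorems 1.3–1.6.* We may assume that $\eta\ll\alpha$, so Theorem 1.4 follows from Lemma 5.1. Under the assumptions of Theorem 1.3 we have $d\ge n/5$ and $n/s<2$, so the $1$-factors given by Theorem 1.4 are Hamilton cycles. Theorem 1.6 is the case $r=1$ of Lemma 5.2.

For Theorem 1.5, apply Lemma 5.1 with some $\eta'\ll\eta,\alpha$ in place of $\eta$. The remaining digraph is $\lfloor\eta'd\rfloor$-regular, so Lemma 5.2 applies to it with $\kappa$, $\eta'\alpha/2$ and $\eta'$ in place of $r$, $\alpha$ and $\eta$. Hence
$$\operatorname{cn}(D)\le d\lfloor n/s\rfloor+100\kappa^4\eta'd+\eta'n\le d\lfloor n/s\rfloor+\eta n.\qquad\square$$

## 6. The block structure

Throughout Sections 6–8, $D$ is as in Lemma 5.1 and $V:=V(D)$. Fix constants with
$$1/n\ll p=\phi_0\ll\phi_1\ll\dots\ll\phi_\kappa\ll\gamma\ll\eta\ll\alpha.$$
Let $B$ be the bipartite graph with vertices $v^+,v^-$ for $v\in V$ and with an edge $u^+v^-$ for each $uv\in E(D)$. Apply Lemma 4.5 to $B$ with $\sigma:=\alpha/4$ to obtain $U_1,\dots,U_k$. Put $\phi:=\phi_k/2$ and $\theta:=\phi_{k-1}^{1/5}$. We may then choose $\delta,\nu,\tau$ so that
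$$1/n\ll p\le\theta\ll\delta\ll\nu\ll\tau\ll\phi\ll\gamma\ll\eta\ll\alpha,1/k.$$

Let $X_b^0:=\{v:v^+\in U_b\}$ and $Y^0_b:=\{v:v^-\in U_b\}$. For $v\in V$, define the non-empty sets
$$I^+(v):=\{b:|N^+(v)\cap Y_b^0|\ge\theta n\},\qquad I^-(v):=\{b:|N^-(v)\cap X_b^0|\ge\theta n\}.$$
For $a,b\in[k]$, consider the set of all $v$ with $I^-(v)=\{a\}$ and $I^+(v)=\{b\}$. Let $V'$ be the union of those of these $k^2$ sets which have size at least $\sqrt n$, and let $W:=V\setminus V'$. Define
$$X_b:=\{v\in V':I^+(v)=\{b\}\},\qquad Y_b:=\{v\in V':I^-(v)=\{b\}\}.$$
These give two partitions of $V'$. The *block* $B_b$ is the subgraph of $B$ induced by $\{v^+:v\in X_b\}\cup\{v^-:v\in Y_b\}$. We regard $X_b$ and $Y_b$ as its (disjoint) vertex classes.

An edge of $D$ is *inner* if it goes from $X_b$ to $Y_b$ for some $b$. It is *major* if, for some $w\in W$, it goes from $w$ to $Y_b$ with $b\in I^+(w)$, or from $X_b$ to $w$ with $b\in I^-(w)$. All other edges are *minor*. For each $v\in V$, let $h^+(v)\in I^+(v)$ be an index $b$ which maximises $|N^+(v)\cap Y^0_b|$. Define $h^-(v)\in I^-(v)$ analogously.

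**Proposition 6.1.** *The following hold.*

(a) *$|W|\le\theta^3n$, and at most $\theta^3n^2$ edges are not inner.*

(b) *Each vertex of $V'$ is incident with at most $\theta^{3/4}n$ edges which are not inner. Each vertex of $W$ is incident with at most $\theta^{3/4}n$ minor edges.*

(c) *If $w\in W$ and $b\in I^+(w)$, then $|N^+(w)\cap Y_b|\ge\theta n/2$. If $b=h^+(w)$, then $|N^+(w)\cap Y_b|\ge d/(2k)$. The same holds for $I^-(w)$, $h^-(w)$ and $N^-(w)\cap X_b$.*

(d) *Each $B_b$ is $\phi$-connected, and $|X_b|,|Y_b|\ge d-\theta^{3/4}n$.*

(e) *Each set $Y_a\cap X_b$ is empty or has size at least $\sqrt n$. It is empty if some $w\in W$ satisfies $I^-(w)=\{a\}$ and $I^+(w)=\{b\}$.*

*Proof.* Let $W_0$ be the set of vertices $v$ such that, for some $b$, either $v\in X^0_b$ and $I^+(v)\ne\{b\}$, or $v\in Y_b^0$ and $I^-(v)\ne\{b\}$. At most $2\theta^5n^2$ edges of $B$ join different sets $U_b$, so $|W_0|\le4\theta^4n$. Also $|W\setminus W_0|\le k^2\sqrt n$. Thus $Z:=W\cup W_0$ has size at most $5\theta^4n$. Outside $Z$, the sets $X_b,Y_b$ agree with $X_b^0,Y_b^0$. This gives (a) and (c). It also gives (b), since the numbers in question are at most $2(k\theta n+|Z|)$. Part (e) holds by the definition of $V'$.

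It remains to prove (d). The sets $V(B_b)$ and $U_b$ differ in at most $2|Z|$ vertices, so $B_b$ is non-empty. By (b), its minimum degree is at least $d-\theta^{3/4}n\ge3\alpha n/4$. This gives the bounds on $|X_b|$ and $|Y_b|$. Now partition $V(B_b)$ into $S$ and $T$ with $|S|\le|T|$. If $|S|\le\alpha n/2$, then $e(S,T)\ge|S|\alpha n/4\ge\phi|S||T|$. Otherwise, Lemma 4.5(ii) applies to $U_b\cap S$ and $U_b\setminus S$, and so $e(S,T)\ge2\phi n^2-2|Z|n\ge\phi|S||T|$. $\square$

Let $R$ be the graph on $[k]$ in which distinct $a,b$ are adjacent if $Y_a\cap X_b$ or $Y_b\cap X_a$ is non-empty. Let $r$ be the number of components of $R$. We say that $D$ is *extremal* if $r>n/s$.

**Proposition 6.2.** *We have $r-1\le n/s$. If $D$ is extremal, then $k=r$, and for each $b$ we have $X_b=Y_b$ and $|X_b|=s\pm\sqrt\theta n$.*

*Proof.* For a component $I$ of $R$, let $V_I:=\bigcup_{b\in I}X_b=\bigcup_{b\in I}Y_b$. The digraph $D[V_I]$ has minimum outdegree at least $d-\theta^{3/4}n$, so $|V_I|\ge s-2\theta^{3/4}n$. Summing over the components gives $rs\le n+2k\theta^{3/4}n\le n+s$.

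Suppose that $rs>n$. Then the lower bounds for the other components show that $|V_I|\le s+\sqrt\theta n$. It suffices to prove that $|I|=1$. If not, then Proposition 6.1(d) implies that $D$ is an oriented graph, that $I=\{a,b\}$ has two elements, and that $X_a,Y_a,X_b,Y_b$ all have size at most $d+2\sqrt\theta n$. So, for $c\in I$, each vertex of $X_c$ sends edges to all but at most $3\sqrt\theta n$ vertices of $Y_c$. As $D$ is oriented, it follows that $|X_c\cap Y_c|\le6\sqrt\theta n$. Hence $X_a\cap Y_b$ and $X_b\cap Y_a$ both have size at least $d/2$. Each vertex in one of these two sets sends edges to more than half of the other set. So $D$ contains two opposite edges, a contradiction. $\square$

If $D$ is extremal, we write $V_b:=X_b=Y_b$.

## 7. Completing the skeletons: proof of Lemma 5.1

**Definition 7.1.** A *skeleton* is a linear forest $M\subseteq D$ with no trivial paths and no inner edges such that the following hold.

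(M1) The set of internal vertices of the paths of $M$ is precisely $W$.

(M2) For each $b$, the number of edges of $M$ starting in $X_b$ minus the number ending in $Y_b$ equals $|X_b|-|Y_b|$.

(M3) If $D$ is extremal, then some path of $M$ starts and ends in different sets $V_b$.

**Lemma 7.2** (Skeleton lemma). *$D$ contains at least $(1-3\eta/4)d$ edge-disjoint skeletons.*

We postpone the proof to Section 8.

*Proof of Lemma 5.1.* Let $\ell:=\lceil(1-3\eta/4)d\rceil$ and let $M_1,\dots,M_\ell$ be edge-disjoint skeletons. By Proposition 6.1(b), each vertex of $V'$ lies in at most $\theta^{3/4}n$ of them.

**Step 1: Reserving a random subgraph.** Let $\Gamma$ contain each inner edge independently with probability $\gamma$. Let $\Gamma_b$ be the corresponding spanning subgraph of $B_b$, and put $\psi:=\gamma\phi/2$. By Lemma 4.3(a), we may assume that every vertex of $V'$ has in- and outdegree $\gamma d\pm2\theta^{3/4}n$ in $\Gamma$. We may also assume that each $\Gamma_b$ is $\psi$-connected. Indeed, there are at most $(2n)^j$ cuts whose smaller side has size $j$, and each fails with probability $e^{-\Omega(jn)}$. For each vertex $y$ of $\Gamma_b$, fix $y$-levels in $\Gamma_b$ as given by Lemma 4.6 with $\psi$ in place of $\phi$.

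**Step 2: Constructing spanning linear forests.** The inner edges outside $\Gamma$ form a digraph on $V'$ with all semidegrees $(1-\gamma)d\pm3\theta^{3/4}n$. Apply Lemma 4.7 to it with $\Delta:=\lfloor(1-\gamma)d+3\theta^{3/4}n\rfloor\ge\ell$, and keep $\ell$ of the forests, say $F_1,\dots,F_\ell$. By Lemma 4.7(i), each vertex of $V'$ is internal in all but at most $13\theta^{3/4}n$ of them.

Let $\pi$ be a random permutation of $[\ell]$. Let $L_i$ be the linear forest with vertex set $V$ which consists of $M_i$ and all edges of $F_{\pi(i)}$ avoiding $V(M_i)$. Call a vertex *open* in a linear forest if it is not internal. If $v$ is open in $L_i$, then $v\in V'$ and one of the following holds:

- $v\in V(M_i)$;
- $v$ is not internal in $F_{\pi(i)}$;
- a neighbour of $v$ in $F_{\pi(i)}$ lies in $V(M_i)$.

For a given $v$, the expected number of indices $i$ of the third kind is at most $2\theta^{3/4}n$. By Lemma 4.3(b), we can fix $\pi$ so that each vertex is open in at most $\theta^{2/3}n$ of the $L_i$.

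Discard $L_i$ if it has more than $\theta^{1/3}n$ open vertices, or if $M_i$ contains more than half of the vertices of some non-empty set $Y_a\cap X_b$. This discards at most $\theta^{1/3}n+2k^2\theta^{3/4}n$ forests. Keep $\lceil(1-\eta)d\rceil$ of the others.

**Step 3: Opening up the forests.** We treat these forests in turn, one in each round. In the round for $L_i$, delete each edge of $L_i\setminus M_i$ independently with probability $\delta$, and call the result $L_i'$. We will extend $L'_i$ to a $1$-factor using edges of $\Gamma$ which have not been used before. We abort the process if some vertex has been open in more than $3\delta n$ of the forests $L_i'$. By Lemma 4.3(a), this has probability $o(1)$. Thus, at the start of each round, at most $3\delta n$ outedges and at most $3\delta n$ inedges of $\Gamma$ have been used at each vertex.

Fix a round and an index $b$. Let $X_b'$ be the set of vertices of $X_b$ with no outedge in $L_i'$, and let $Y_b'$ be the set of vertices of $Y_b$ with no inedge. All edges of $L'_i\setminus M_i$ are inner, so (M2) gives $|X'_b|=|Y_b'|=:m$. Let $H_b$ be the bipartite graph formed by the unused edges of $\Gamma_b$ between $X_b'$ and $Y_b'$.

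A vertex of $X_b$ which is not open in $L_i$ lies outside $M_i$ by (M1), and it belongs to $X_b'$ exactly when its outedge is deleted. Hence any set $A\subseteq X_b$ which is determined before the round satisfies
$$|A\cap X_b'|=\delta|A|\pm2\theta^{1/3}n$$
with probability $1-e^{-\Omega(n)}$, and similarly for subsets of $Y_b$. We apply this to the following $O(n^2)$ sets: $X_b$ and $Y_b$; the neighbourhood of each vertex via used edges and via unused edges of $\Gamma_b$; and, for each pair $y,v$, the set of neighbours of $v$ via unused edges which have smaller $y$-level than $v$. We obtain the following.

(H1) $\delta d/2\le m\le2\delta n$, and all degrees in $H_b$ are $\delta\gamma d\pm\nu m/2$.

(H2) Each vertex of $H_b$ is joined to at most $\nu m$ vertices of $H_b$ by used edges of $\Gamma_b$.

(H3) If $y,v\in V(H_b)$ are non-adjacent in $\Gamma_b$, then $v$ has at least $\psi^2m/8$ neighbours in $H_b$ of smaller $y$-level.

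Moreover, each non-empty set $Y_a\cap X_b$ contains at least $\sqrt n/4$ vertices outside $M_i$ which are pairwise non-adjacent in $L_i$. These are isolated in $L'_i$ independently, each with probability at least $\delta^2$. So the following fails with probability $e^{-\Omega(\sqrt n)}$.

(H4) Each non-empty set $Y_a\cap X_b$ contains an isolated vertex of $L_i'$.

By a union bound, we may assume that the process is never aborted and that (H1)–(H4) hold in every round.

**Claim.** *Let $S\subseteq X_b'$ satisfy $\tau m\le|S|\le(1-\tau)m$, and let $T$ be the set of vertices in $Y_b'$ with at least $2\nu m$ neighbours in $S$ in the graph $H_b$. Then $|T|\ge|S|+\nu m$.*

*Proof of Claim.* Suppose not. In $H_b$ we have $e(S,Y_b'\setminus T)\le2\nu m^2$. Hence, by (H1),
$$e(X_b'\setminus S,T)=\sum_{v\in T}d_{H_b}(v)-\sum_{v\in S}d_{H_b}(v)+e(S,Y_b'\setminus T)\le4\nu m^2.$$
So at most $6\nu m^2$ edges of $H_b$ have exactly one end in $S\cup T$. Call a vertex *bad* if it is incident with at least $\sqrt\nu m$ of these edges. There are at most $12\sqrt\nu m<\tau m$ bad vertices, so we can choose $y\in X_b'\setminus S$ which is not bad.

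Among the vertices of $S\cup T$ which are neither bad nor adjacent to $y$ in $\Gamma_b$, let $v$ have minimum $y$-level. Such vertices exist, since any vertex of $S$ which is not bad will do. Every neighbour of $v$ in $H_b$ of smaller $y$-level lies outside $S\cup T$, or is bad, or is a neighbour of $y$ in $\Gamma_b$ which lies in $S\cup T$. By (H2), the number of such vertices is at most
$$\sqrt\nu m+12\sqrt\nu m+(\sqrt\nu m+\nu m)<\psi^2m/8.$$
This contradicts (H3). $\diamond$

**Step 4: Closing the cycles.** Given a bijection $\beta\colon Y_b'\to X_b'$, form a digraph on $Y'_b$ with an edge from $y$ to $y'\ne y$ whenever $\beta(y)y'\in E(H_b)$. By the Claim, this is a robust $(\nu,\tau)$-outexpander. By (H1), its minimum semidegree is at least $\gamma\alpha m/4$. So it has a Hamilton cycle by Theorem 4.1. In particular, $H_b$ has a perfect matching $Q_b$, and $L_i'\cup Q_1\cup\dots\cup Q_k$ is a $1$-factor of $D$.

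Now do the following for $b=1,\dots,k$ in turn. Delete $Q_b$ from the current $1$-factor. The cycles which used edges of $Q_b$ break into $m$ (possibly trivial) paths from $Y_b'$ to $X_b'$, and these define a bijection $\beta$. The Hamilton cycle for this $\beta$ gives a new matching $Q_b$ which joins all these paths into a single cycle.

Each such operation merges the vertex sets of some cycles and leaves the other cycles unchanged. So, at the end, $X_b'\cup Y_b'$ lies on a single cycle $C_b$ for each $b$. Since $L_i'$ has no cycle, every cycle of the $1$-factor is one of $C_1,\dots,C_k$. If some path of $L_i'$ starts in $Y_a$ and ends in $X_b$, then $C_a=C_b$. Thus, by (H4), there are at most $r$ cycles. If $D$ is extremal, then $k=r$ and (M3) shows that there are at most $r-1$ cycles. By Proposition 6.2, there are at most $n/s$ cycles in either case. The $1$-factors from different rounds are edge-disjoint by construction.

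**Step 5: The remaining digraph.** Consider a partition of $V$ into $\kappa+1$ sets of size at least $\eta\alpha n/8$. Each set has at least $\eta\alpha n/(16k)$ vertices in some $X_b$. Since $k\le\kappa$, the same $b$ occurs for two sets $P$ and $P'$. As $\Gamma_b$ is $\psi$-connected, $\Gamma$ has at least $\psi(\eta\alpha n/(16k))^2\ge4\delta n^2$ edges with exactly one end in $P$. At most $3\delta n^2$ edges of $\Gamma$ have been used. So at least $\delta n^2\ge pn^2$ of these edges remain, as required. $\square$

## 8. Constructing skeletons: proof of Lemma 7.2

Let $t:=\lceil1/\gamma\rceil$ and $K:=\lceil\theta^{-3}\rceil$, and put
$$q:=\left\lfloor\frac{(1-\eta/4)d}{t^2K}\right\rfloor,\qquad\ell_0:=t(t-1)Kq.$$
Then $(1-\eta/2)d\le\ell_0\le(1-\eta/4)d$.

**Step 1: Splitting the minor edges into groups.** The *type* of a minor edge $uv$ consists of its *index pair* $(h^+(u),h^-(v))$, together with the information which of $u$ and $v$ lie in $W$. There are at most $4k^2$ types. Let $m_T$ be the number of minor edges of type $T$. Call $T$ *large* if $m_T\ge\sqrt\theta n$, and *small* otherwise.

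Give each vertex an independent uniform label from $[t]$. For a large type $T$ and labels $i\ne j$, consider the number of edges of type $T$ which go from label $i$ to label $j$. It has mean $m_T/t^2$ and, by Proposition 6.1(b), variance at most $2\theta^{3/4}nm_T\le2\theta^{1/4}m_T^2$. By Chebyshev's inequality, we can fix the labels so that all these numbers are at least $(1-\eta/8)m_T/t^2$.

Next, give each minor edge an independent uniform number from $[K]$. A *group* is a triple $G=(i,j,g)$ with distinct $i,j\in[t]$ and $g\in[K]$. Let $E_G$ be the set of minor edges of large type which go from label $i$ to label $j$ and have number $g$. Let $m_{T,G}$ be the number of edges of type $T$ in $E_G$. By Lemma 4.3(a), we may assume that the following hold for every group $G$.

(G1) $m_{T,G}\ge(1-\eta/4)m_T/(t^2K)$ for every large type $T$.

(G2) Each vertex is incident with at most $2\theta^{3/4}n/K$ edges of $E_G$.

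**Step 2: Assigning weights.** For each $b\in[k]$, introduce new symbols $\mathsf x_b$ and $\mathsf y_b$. These stand for vertices of $X_b$ and $Y_b$ which will be specified later. An *item* is one of the following:

- a minor edge;
- a *major pair*, that is, $w\mathsf y_b$ with $w\in W$ and $b\in I^+(w)$, or $\mathsf x_bw$ with $w\in W$ and $b\in I^-(w)$;
- a *dummy pair* $\mathsf x_a\mathsf y_b$ with $a,b\in[k]$.

The *home pairs* of $w\in W$ are $w\mathsf y_{h^+(w)}$ and $\mathsf x_{h^-(w)}w$. For a major pair $e$, let $n_e$ be the number of major edges which it represents. Thus $n_e=|N^+(w)\cap Y_b|$ if $e=w\mathsf y_b$, and $n_e=|N^-(w)\cap X_b|$ if $e=\mathsf x_bw$. By Proposition 6.1(c), we have $n_e\ge\theta n/2$, and $n_e\ge d/(2k)$ for home pairs.

Let $f$ be a non-negative weighting of the items. Write $\operatorname{out}_b(f)$ for the total weight of the items starting in $X_b\cup\{\mathsf x_b\}$, and $\operatorname{in}_b(f)$ for the total weight of the items ending in $Y_b\cup\{\mathsf y_b\}$. We call $f$ *admissible* if the following hold.

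(A1) At each vertex of $W$, the outgoing weight and the incoming weight both equal $1$.

(A2) At each vertex of $V'$, both are at most $1$.

(A3) $\operatorname{out}_b(f)-\operatorname{in}_b(f)=|X_b|-|Y_b|$ for each $b$.

Let $f_0$ give weight $1/d$ to each minor edge, $n_e/d$ to each major pair $e$, and $0$ to each dummy pair. Since $D$ is $d$-regular,
$$\operatorname{out}_b(f_0)=|X_b|-\frac{e(X_b,Y_b)}d,\qquad\operatorname{in}_b(f_0)=|Y_b|-\frac{e(X_b,Y_b)}d,\tag{8.1}$$
and $f_0$ is admissible.

For each group $G$, we obtain $f_G$ from $f_0$ as follows. For each large type $T$, redistribute the total weight $m_T/d$ of this type evenly over the edges of type $T$ in $E_G$. For each small type with index pair $(a,b)$, move all its weight to $\mathsf x_a\mathsf y_b$. Finally, adjust the weights of the home pairs so that (A1) holds again.

By (G1), each edge of $E_G$ has weight at most $1/q$. By (G2), the total weight of the minor edges at any vertex is at most $2\theta^{3/4}n/(Kq)\le\sqrt\theta$. The bound $\sqrt\theta$ also holds for $f_0$. So (A2) holds, and the weight of each home pair changes by at most $\sqrt\theta$. In particular, every major pair has weight at least $\theta/2$.

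**Claim.** *$f_G$ is admissible, and $\operatorname{in}_b(f_G)\ge\operatorname{in}_b(f_0)$ for each $b$.*

*Proof of Claim.* Consider the effect of one unit of weight on a minor edge $uv$ with index pair $(a,b)$, including the resulting adjustment of the home pairs. If $u\in V'$, it adds $1$ to $\operatorname{out}_a$, and if $u\in W$, it subtracts $1$ from $\operatorname{in}_a$. If $v\in V'$, it adds $1$ to $\operatorname{in}_b$, and if $v\in W$, it subtracts $1$ from $\operatorname{out}_b$. These effects depend only on the type. So redistributing weight within a type changes none of these sums.

A unit of weight on $\mathsf x_a\mathsf y_b$ adds $1$ to $\operatorname{out}_a$ and $1$ to $\operatorname{in}_b$. For every $c$, this has the same effect on $\operatorname{out}_c-\operatorname{in}_c$ as a unit on $uv$, and it contributes at least as much to $\operatorname{in}_c$. $\diamond$

**Step 3: Perturbing the weights.** We carry out this step only if $D$ is extremal and $|W|\ge4^kK$. In that case, there are distinct $w_1,\dots,w_K\in W$ which all have the same sets $I^-$ and $I^+$. Each $Y_c\cap X_c=V_c$ is non-empty. So, by Proposition 6.1(e), we can choose $a^*\in I^-$ and $b^*\in I^+$ with $a^*\ne b^*$.

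Let $G=(i,j,g)$ be a group. For each $c\in I^+\setminus\{b^*\}$, move the entire weight $\lambda$ of $w_g\mathsf y_c$ to $w_g\mathsf y_{b^*}$. To compensate, move weight $\lambda/(K-1)$ from $w_{g'}\mathsf y_{b^*}$ to $w_{g'}\mathsf y_c$ for each $g'\ne g$. Treat the major pairs which end at $w_1,\dots,w_K$ in the same way, with $\mathsf x_{a^*}$ in place of $\mathsf y_{b^*}$. We continue to write $f_G$ for the result.

All weights remain non-negative, since $1/(K-1)\le\theta/2$. The sums in (A1)–(A3) are unchanged, so the Claim still holds. Moreover,
$$f_G(\mathsf x_{a^*}w_g),\ f_G(w_g\mathsf y_{b^*})\ge1-\sqrt\theta.\tag{8.2}$$

**Step 4: Rounding.** For each group $G$, we form a flow on the vertices $v^+,v^-$ (for $v\in V$) and $\mathsf x_b,\mathsf y_b$ (for $b\in[k]$) as follows.

- Each item gives an edge which carries its weight under $f_G$. A starting point $u\in V$ is read as $u^+$, and an ending point $v\in V$ is read as $v^-$.
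- For $v\in X_b$, an edge $\mathsf x_bv^+$ carries the outgoing weight at $v$.
- For $v\in Y_b$, an edge $v^-\mathsf y_b$ carries the incoming weight at $v$.
- For $b\in[k]$, an edge $\mathsf y_b\mathsf x_b$ carries $\operatorname{in}_b(f_G)$.

For $w\in W$, the net outflow is $1$ at $w^+$ and $-1$ at $w^-$. It is $|X_b|-|Y_b|$ at $\mathsf x_b$, and it is $0$ elsewhere. All items have weight at most $1$. So Lemma 4.4 gives $q$ admissible weightings with values in $\{0,1\}$. We view these as sets of items and call them the *patterns* of $G$. There are $\ell_0$ patterns in total.

Each minor edge lies in at most one pattern, since it has positive weight in at most one group and this weight is at most $1/q$. By Proposition 6.1(a), we have $\sum_b\operatorname{in}_b(f_G)\le|W|+\theta^3n^2/d$. So every pattern $P$ satisfies
$$|P|=|W|+\sum_b\operatorname{in}_b(P)\le2|W|+\theta^3n^2/d+k\le\theta^2n/2.\tag{8.3}$$

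Now let $e$ be a major pair. Put $\varepsilon_e:=\sqrt\theta$ if $e$ is a home pair, and $\varepsilon_e:=0$ otherwise. Step 3 increases the weight of $e$ by at most $1/(K-1)$, except in a $1/K$ proportion of the groups. Hence the number of patterns containing $e$ is at most
$$\sum_G(qf_G(e)+1)\le\ell_0\left(\frac{n_e}d+\varepsilon_e+\frac3K\right)+t^2K\le n_e-2\theta^2n.\tag{8.4}$$
The last inequality uses $\ell_0\le(1-\eta/4)d$ and the lower bounds on $n_e$ from Step 2.

**Step 5: Discarding some patterns.** First discard all patterns which contain a dummy pair. Each dummy pair has weight at most $4\sqrt\theta/\alpha$. So this removes at most $k^2(4\sqrt\theta q/\alpha+1)$ patterns from each group.

If Step 3 was carried out, then discard the patterns of each group $(i,j,g)$ which do not contain both $\mathsf x_{a^*}w_g$ and $w_g\mathsf y_{b^*}$. By (8.2), this removes at most $2\sqrt\theta q+2$ patterns from each group.

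Suppose instead that $D$ is extremal and $|W|<4^kK$. Define
$$z_b:=\min\{|W|+1,\ \max\{0,s-|V_b|\}\}.$$
Since $\sum_b(s-|V_b|)=rs-n+|W|\ge|W|+1$, we have $\sum_bz_b\ge|W|+1$. By the definition of $s$, the digraph $D[V_b]$ has at most $d|V_b|(|V_b|-1)/(s-1)$ edges. If $z_b>0$, then $z_b\le s-|V_b|\le s/2$ by Proposition 6.2. So the Claim and (8.1) give
$$\operatorname{in}_b(f_G)\ge\frac{|V_b|(s-|V_b|)}{s-1}\ge\frac{z_b(s-z_b)}s=z_b-\frac{z_b^2}s.$$
Note that $z_b$ is bounded independently of $n$. By Lemma 4.4, at most $qz_b^2/s+1\le z_b^2+1$ patterns $P$ of $G$ therefore have $\operatorname{in}_b(P)<z_b$. Discard these for all $b$ and $G$.

Each remaining pattern $P$ satisfies $\sum_b\operatorname{in}_b(P)\ge|W|+1$. Only $|W|$ items of $P$ start in $W$, and $P$ has no dummy pair. Hence $P$ contains a minor edge with both ends in $V'$. This edge is not inner, so it joins two different sets $V_b$.

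In all cases, at least $(1-\theta^{1/3})\ell_0\ge(1-3\eta/4)d$ patterns remain.

**Step 6: Choosing the major edges.** Go through the major pairs of the remaining patterns one at a time. Replace each pair by one of the major edges which it represents. We choose an edge which has not been used before, and whose end in $V'$ lies on no other edge of the current pattern. This is possible, since (8.4) leaves at least $2\theta^2n$ unused edges and (8.3) forbids at most $\theta^2n$ of them.

This turns the patterns into edge-disjoint subdigraphs of $D$ without inner edges. Let $M$ be one of them, and let its group be $(i,j,g)$. By (A1) and (A2), all in- and outdegrees in $M$ are at most $1$. The minor edges of $M$ go from label $i$ to label $j\neq i$, so they form a matching. It follows that each vertex of $V'$ lies on at most one edge of $M$. A cycle in $M$ would therefore lie inside $W$ and consist of minor edges, which is impossible.

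So $M$ is a linear forest, and (A1) gives (M1). Property (M2) follows from (A3). If $D$ is extremal, then by Step 5 some path of $M$ either goes from $V_{a^*}$ through $w_g$ to $V_{b^*}$, or is a single edge between different sets $V_b$. Thus (M3) holds, and $M$ is a skeleton. $\square$

## 9. Covering down: proof of Lemma 5.2

The notation of this section is independent of that in Sections 6–8. Let $D$ be as in Lemma 5.2 and let $\Delta:=\Delta^0(D)$. Asymptotic notation refers to $n\to\infty$ with $\alpha,p,r$ fixed.

**Step 1: Partitioning the vertices.** Let $\kappa:=\lceil8/\alpha\rceil$. Apply Lemma 4.5 to $D$ with $\sigma:=\alpha/4$ and $\phi_j:=(\log n)^{-100^{\kappa+1-j}}$ to obtain $U_1,\dots,U_k$. Put $\phi:=\phi_k$, so that $1/\phi$ is polylogarithmic and $\phi\le(\log n)^{-100}$. At most $2\phi^{100}n^2<pn^2$ edges join different sets $U_b$, so $k\le r$.

Let $W$ be the set of vertices which are incident with at least $\phi^{50}n$ of these edges. Then $|W|\le4\phi^{50}n$. Put $V_b:=U_b\setminus W$ and $V':=V(D)\setminus W$. Call an edge *inner* if it lies inside some $V_b$, and *outer* otherwise. There are at most $9\phi^{50}n^2$ outer edges, and each vertex of $V'$ is incident with at most $9\phi^{50}n$ of them. If $k=1$, then there are no outer edges.

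Each $D[V_b]$ has minimum semidegree at least $3\alpha n/4$ and is $(\phi/4)$-connected. To see the latter, partition $V_b$ into $S$ and $T$. If one of these sets has size at most $\alpha n/2$, then the minimum semidegree gives $e(S,T)\ge\alpha|S||T|/4$. Otherwise, Lemma 4.5(ii) gives $e(S,T)+e(T,S)\ge\phi n^2-9\phi^{50}n^2$. Since $D$ is Eulerian, $|e(S,T)-e(T,S)|\le9\phi^{50}n^2$, and so $e(S,T)\ge\phi n^2/4$.

For each $y\in V_b$, fix $y$-levels in $D[V_b]$ as given by Lemma 4.6. All levels are at most $\phi^{-3}-2$.

**Step 2: Reserving vertices and edges.** Let $J:=\lceil\log n\rceil$. Choose disjoint sets $U^1,\dots,U^J\subseteq V'$ at random, by placing each vertex in $U^j$ with probability $\phi$ for each $j$, independently of the other vertices. Let $U$ be their union. Let $\Gamma$ contain all inner edges with both ends in $U$. In addition, let it contain each inner edge with exactly one end in $U$ independently with probability $\phi^{20}$.

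Split the inner edges outside $\Gamma$ into digraphs $G^1,\dots,G^J$ as follows. Each edge independently chooses its index $j$, uniformly among those for which $U^j$ contains neither of its ends. By Lemma 4.3(a), we may assume that $|U|\le2J\phi n$ and that the following hold for all $j\in[J]$, $b\in[k]$ and $v,y\in V_b$.

(U1) In $\Gamma$, the vertex $v$ has at least $\phi^{22}n$ outneighbours and at least $\phi^{22}n$ inneighbours in $U^j$. If $v\in U$, then both numbers are at least $\phi^2n$.

(U2) If $v\notin N^-(y)$, then $v$ has at least $\phi^4n$ outneighbours in $U^j\cap V_b$ of smaller $y$-level.

(U3) At most $3\phi^{20}n$ edges of $\Gamma$ at $v$ have an end outside $U$.

(U4) The in- and outdegree of $v$ in $G^j$ are at most $\Delta/(J-1)+n^{2/3}$, and they differ by at most $10\phi^{50}n$.

For (U4), condition on which of the sets $U^1,\dots,U^J$, if any, contains $v$. All inner edges at $v$ then lie in $G^j$ with the same probability, which is at most $1/(J-1)$. These events are independent for the outedges of $v$, and likewise for its inedges.

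**Step 3: Forming tasks.** A *task* is a cyclic sequence of vertex-disjoint non-trivial paths such that the ending point of each path lies in the same set $V_b$ as the starting point of the next. Each task will be closed into a single cycle.

Apply Lemma 4.7 to each $G^j[V_b]$, using (U4), and split the uncovered edges of $G^j[V_b]$ into at most $2n^{9/10}$ matchings. Each non-empty forest or matching is a task which avoids $U^j$, and we give it *index* $j$. There are at most $k\Delta+o(n)$ such tasks, and each vertex is an endpoint in at most $\phi^{49}n/2$ of them. We split these tasks so that each has at most $\phi^{30}n$ paths. This adds only $O(\phi^{19}n)$ tasks.

Now suppose that $k\ge2$. We first decompose the outer edges into *pieces*. These are paths of length at most $3$ whose endpoints lie in $V'$ and whose internal vertices lie in $W$. Greedily extend each edge inside $W$ to a piece of length $3$, which is possible since $|W|=o(n)$. After this, each $w\in W$ has the same number of uncovered inedges and outedges. This number is at least $2$, and all these edges have their other end in $V'$. So we can pair them into paths of length $2$ with midpoint $w$. Each remaining outer edge is a piece by itself.

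A piece from $V_a$ to $V_b$ has *type* $ab$. Since $D$ is Eulerian, the types of the pieces form an Eulerian multidigraph on $[k]$, possibly with loops. A *ring* is a set of vertex-disjoint pieces whose types form a directed cycle or a loop. Take a maximal collection of rings, no two of which share a piece.

Each vertex lies on at most $2\Delta$ pieces. So the types with more than $8k\Delta$ unused pieces contain no directed cycle or loop, as otherwise we could greedily find another ring. The unused pieces still form an Eulerian multidigraph on $[k]$. Decompose it into cycles and loops. Each of these contains a piece whose type has at most $8k\Delta$ unused pieces, so there are at most $8k^3\Delta$ of them. Hence the set $E^*$ of edges in unused pieces satisfies
$$|E^*|\le24k^4\Delta.$$

Each ring meets at most $8k\Delta$ other rings. So the rings can be partitioned into at most $9k\Delta+o(n)$ families of vertex-disjoint rings, each with at most $\phi^{30}n$ pieces. The types in such a family form an Eulerian multidigraph with at most $k$ non-empty components, and an Euler tour of a component gives a task. This produces at most $9k^2\Delta+o(n)$ tasks, and we give them index $1$. If $k=1$, we put $E^*:=\emptyset$.

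The tasks formed in this step partition $E(D)\setminus(E(\Gamma)\cup E^*)$. Each vertex is an endpoint in at most $\phi^{49}n$ of them. A task of index $j$ has at most $\phi^{30}n$ paths and at most $4\phi^{30}n$ vertices in $U^j$.

**Step 4: Closing the tasks.** We treat the tasks one at a time. In a task of index $j$, we join the ending point $x$ of each path to the starting point $x'$ of the next by a *connector*. This is a path of unused edges of $\Gamma$ with at most $\phi^{-3}$ internal vertices, all of which lie in $U^j$.

Call a vertex *overloaded* if it is an internal vertex of at least $\phi^6n$ earlier connectors. Call a vertex of $U^j$ *available* if it is not overloaded and lies neither on the current task nor on its connectors (including the one being built). We only use available vertices as internal vertices of connectors. So each vertex of $U$ lies on at most $2\phi^6n$ connectors, and each vertex outside $U$ lies on at most $\phi^{49}n$. There are at most $\phi^{49}n^2$ connectors, so at most $\phi^{40}n$ vertices are overloaded. Hence at most $\phi^{26}n$ vertices of $U^j$ are unavailable at any time.

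By (U1), we can choose distinct available vertices $u_1$ and $y$ such that $xu_1$ and $yx'$ are unused edges of $\Gamma$. Let $A$ be the set of vertices $u\in U$ such that $uy$ is a used edge of $\Gamma$. Then $|A|\le2\phi^6n$. By (U1), there is an unused edge of $\Gamma$ from $u_1$ to an available vertex $u_2\notin A$. As long as the current vertex $u_i$ (with $i\ge 2$) is not an inneighbour of $y$, property (U2) gives an unused edge from $u_i$ to an available vertex $u_{i+1}\notin A$ of smaller $y$-level. We eventually reach an inneighbour $u_i$ of $y$, and $u_iy$ is unused since $u_i\notin A$. Then $xu_1\dots u_iyx'$ is a connector, as required.

Each task together with its connectors forms a cycle, and we remove these cycles from $D$.

**Step 5: Covering the remaining edges.** What remains is an Eulerian digraph which consists of $E^*$ and some edges of $\Gamma$. Let $v\in V'\setminus U$. The numbers of remaining inedges and outedges of $\Gamma$ at $v$ are both at least $2$, and they differ by at most the number of edges of $E^*$ at $v$. Pair these edges into paths of length $2$ with midpoint $v$, so that all the inedges or all the outedges are used. In total, at most $2|E^*|$ edges are left unpaired.

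Each of the new paths lies inside some $V_b$ and has both endpoints in $U$. By (U3), there are at most $\phi^{20}n^2$ of them, and each meets at most $9\phi^{20}n$ others. So they can be partitioned into $o(n)$ tasks with at most $\phi^{10}n$ paths each.

Give these tasks index $1$ and close them by continuing the procedure of Step 4. There are now at most $2\phi^{20}n^2$ connectors in total. So at most $2\phi^{11}n$ vertices are overloaded, and at most $\phi^6n$ vertices of $U^1$ are unavailable at any time. By (U3), each vertex of $U$ still lies on at most $2\phi^6n$ connectors. Since all endpoints now lie in $U$, properties (U1) and (U2) provide at least $\phi^4n$ candidates for every choice. So the procedure succeeds.

After we remove these cycles, at most $3|E^*|$ of the remaining edges do not lie inside $U$. The remaining digraph is Eulerian, so we can remove all such edges with at most $3|E^*|$ further cycles. By Theorem 4.2, the rest can be decomposed into $O(|U|\log n)=o(n)$ cycles.

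If $k=1$, we have used at most $\Delta+o(n)$ cycles. In general, we have used at most
$$k\Delta+9k^2\Delta+72k^4\Delta+o(n)\le100r^4\Delta+\eta n$$
cycles. $\square$

## 10. Concluding remarks

### 10.1. The error terms

Theorem 1.3 determines the threshold for approximate Hamilton decompositions, but not the threshold for full ones. By [10, 15], the latter lies between $n/3$ and $(3/8+o(1))n$ for regular oriented graphs.

The error term in Theorem 1.5 cannot be omitted either.

**Proposition 10.1.** *Let $H$ be an Eulerian oriented graph on $h$ vertices and let $d\ge h$. There is a $d$-regular oriented graph $D$ on $n=h(2d+2)$ vertices with $\operatorname{cn}(D)\ge hd+\operatorname{cn}(H)$.*

*Proof.* For each $v\in V(H)$, take a complete graph on $v$ and $2d+1$ new vertices. Delete a star with centre $v$ and $2d_H^+(v)+1$ edges, and delete a perfect matching on the vertices not covered by this star. All degrees are now even, so this graph has an Eulerian orientation $D_v$. The union $D$ of $H$ and all the $D_v$ is $d$-regular. Every cycle of $D$ lies in $H$ or in some $D_v$, and each $D_v$ has a vertex of outdegree $d$. $\square$

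Here $hd=d\lfloor n/s\rfloor$, so a directed triangle $H$ shows that some error term is needed in Theorem 1.5. Moreover, $n/2=hd+h$. So the exact bound $\operatorname{cn}(D)\le n/2$ for all large regular oriented graphs of linear degree would imply that $\operatorname{cn}(H)\le|V(H)|$ for every Eulerian oriented graph $H$.

### 10.2. Irregular digraphs

We have not been able to remove the regularity assumption from Theorem 1.5 in general. Theorems 1.5 and 1.6 answer the following question positively for regular oriented graphs and for those without sparse cuts.

**Question 10.2.** *Does every Eulerian oriented graph $D$ on $n$ vertices with linear minimum semidegree satisfy $\operatorname{cn}(D)\le n/2+o(n)$?*
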